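# Small triangulations of Grassmannians and of manifolds of bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed Riemannian manifold of dimension $k$, with sectional curvatures in $[-1,1]$ and injectivity radius at least $1$, can be triangulated with $k^{O(k)}$ simplices per unit of volume. This is optimal up to the constant in the exponent. The same bound holds, with straight simplices, for submanifolds of reach $1$ in any Euclidean space. Instead of removing badly shaped simplices, we flatten the manifold by a short sequence of piecewise affine maps and count the resulting cells by integral geometry. As an application, we triangulate every Grassmannian $\mathcal G_d(\mathbb R^m)$ with $m^{O(d(m-d))}$ simplices and a face map computable in polynomial time. We also reconstruct a submanifold, up to isotopy, from a sample whose precision is only polynomial in the dimension.

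## 1 Introduction

Most algorithms of computational topology need a simplicial complex, while many of the spaces of interest are given as smooth manifolds. The persistent Stiefel-Whitney classes of Tinarrage (2020) are an example. His algorithm requires a triangulation of the Grassmannian $\mathcal G_d(\mathbb R^m)$ together with its *face map*, which sends a point to the simplex containing it. He provides these for $d=1$ and leaves the general case open.

Behind this lies a general question. How many simplices are needed to triangulate a manifold of dimension $k$ whose geometry is bounded at scale $1$? A complex with the right homotopy type is obtained from a sample at a constant scale (Niyogi et al., 2008). The known ways of obtaining a homeomorphism are far more expensive.

**Previous work.** The classical constructions interpolate the manifold on small simplices. This fails on *slivers*, that is, almost degenerate simplices, which must therefore be removed by perturbation. This strategy is followed by Whitney (1957), Cheeger et al. (1984), Cheng et al. (2005), Boissonnat and Ghosh (2014), and Boissonnat et al. (2018, 2021). To our knowledge, all the resulting guarantees require a mesh at least exponentially small in $k$. They give no bound better than $2^{\Omega(k^2)}$ simplices per unit of volume.

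The closest results concern regular level sets of maps $\mathbb R^N\to\mathbb R^{N-k}$. For these, a polynomially small mesh is enough (Boissonnat and Wintraecken, 2022; Boissonnat et al., 2023). However, a level set has a trivial normal bundle. This excludes every manifold with a nonzero Stiefel-Whitney class of positive degree.

For Grassmannians, Govc et al. (2020) prove lower bounds on the number of simplices that are exponential in $d(m-d)$. Knudson (2020) and Tinarrage (2021) compute, in small cases, complexes with the correct homology or homotopy type. The number of vertices needed for projective spaces is studied by Adiprasito et al. (2020) and Frick et al. (2026).

**Our contributions.** We show that slivers need not be removed. A closed Riemannian manifold $M$ of dimension $k\ge2$, with sectional curvatures in $[-1,1]$ and injectivity radius at least $1$, has a triangulation with at most
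$$k^{Ck}\,\mathrm{vol}(M)$$
simplices, where $C$ is an absolute constant (Theorem 4.2). A submanifold of reach $\tau$ is isotopic to a geometric simplicial complex with at most $k^{Ck}\mathrm{vol}(M)/\tau^k$ simplices, whatever the ambient dimension (Theorem 4.3). Both bounds are optimal up to the value of $C$ (Subsect. 4.3).

The construction is explicit. It triangulates all the Grassmannians, with a face map that runs in time polynomial in $m$, although the complex has exponential size (Theorem 5.1). It also reconstructs a submanifold of $\mathbb R^N$ from any sample at Hausdorff distance at most $\tau/(CN^{10})$ (Corollary 5.2).

Here is the idea. We cover $\mathbb R^N$ by $N+1$ shifted cubical grids. In each cube of the first grid, we push the manifold onto a tangent plane, by a piecewise affine map that is the identity near the boundary of the cube. We then do the same with the other grids. Every point is flattened at some step, and is afterwards moved only by piecewise affine maps. Hence the final image is a polyhedron. Two facts keep it small: the errors of the successive steps add up instead of multiplying, and small random translations between the steps prevent the number of cells from exploding.

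Composing local projections is an idea that goes back to Reifenberg (1960), and it is used with smooth cutoffs by Fefferman et al. (2020). Our counting argument is related to that of Hanin and Rolnick (2019) for the linear regions of neural networks with random biases.

**Outline.** Sect. 2 collects standard facts. The construction is given and analyzed in Sect. 3. In Sect. 4 we remove the dependence on the ambient dimension. Sect. 5 deals with Grassmannians and point clouds.

## 2 Background

### 2.1 Curvature and reach

Let $f\colon M\to\mathbb R^N$ be a smooth immersion of a closed manifold of dimension $k\geq1$. We give $M$ the induced metric, with geodesic distance $d_M$. We say that $f$ has *curvature at most $\kappa$* if its second fundamental form has norm at most $\kappa$. Integrating along geodesics gives
$$|f(\exp_x w)-f(x)-df_x(w)|\le \kappa|w|^2/2. \tag{1}$$
By parallel transport, a unit tangent vector at $x'$ lies within $\kappa\, d_M(x,x')$ of the tangent space at $x$. Equation (1) also gives
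$$|f(x)-f(x')|\ge d_M(x,x')/2\qquad\text{when } d_M(x,x')\le1/\kappa. \tag{2}$$

Suppose that $\kappa\le 1/(10\sqrt N)$, and let $A\subset\mathbb R^N$ be an open set of diameter at most $\sqrt N$. By (2), two points of $f^{-1}(A)$ are at distance either at most $2\sqrt N$ or more than $1/\kappa$. The first alternative is an equivalence relation. Its classes are open sets, called the *sheets* over $A$. A subset of $M$ of diameter at most $1/\kappa$ is called *small*. It meets at most one sheet over $A$.

If $M\subset \mathbb R^N$ is a submanifold of reach at least $\tau$, then its curvature is at most $1/\tau$, and
$$d_M(x,x')\le2|x-x'|\qquad\text{when }|x-x'|\le\tau/2 \tag{3}$$
(Niyogi et al., 2008, Propositions 6.1 and 6.3). In particular, if $\tau\geq1/\kappa$, there is at most one sheet over $A$. Moreover, for $x,x'\in M$, the vector $x'-x$ lies within $|x'-x|^2/(2\tau)$ of $T_xM$ (Federer, 1959, Theorem 4.18).

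### 2.2 Tilings

A *tile* is a non-empty convex polyhedron that is open in its affine span. A *tiling* is a locally finite partition of $\mathbb R^N$ into tiles, such that the closure of each tile is a union of tiles. The faces of a hyperplane arrangement form a tiling. An arrangement of $H$ hyperplanes in $\mathbb R^c$ has at most $\sum_{s\le c}2^s\binom Hs\le(2H+1)^c$ faces.

**Lemma 2.1.** *Let $A_0,\dots,A_r$ be tiles, and let $g_1,\dots,g_r$ be maps $\mathbb R^N\to\mathbb R^N$, with $g_j$ affine on $\overline{A_{j-1}}$. For $u\in \mathbb R^N$, put $u_0=u$ and $u_j=g_j(u_{j-1})$. If the set $E=\{u: u_j\in A_j\text{ for all }j\}$ is non-empty, then it is a tile, its closure is $\{u: u_j\in\overline{A_j}\text{ for all }j\}$, and every $u_j$ is an affine function of $u\in\overline E$.*

*Proof.* By induction, it is enough to treat $r=1$. Then $E$ is defined by affine equations and strict affine inequalities, so it is a tile. If $u\in E$ and $u'\in\overline{A_0}\cap g_1^{-1}(\overline{A_1})$, the segment $[u,u')$ lies in $E$. This gives the closure. ∎

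### 2.3 Notations

- $C$ denotes an absolute constant, which may change from line to line.
- Manifolds are smooth and closed.
- $v_n$ is the volume of the unit ball of $\mathbb R^n$. It satisfies $v_{n-1}\le n v_n$.
- $|K|$ is the geometric realization of a simplicial complex $K$.

## 3 Triangulation by flattening

### 3.1 Definition

Fix $\lambda\in(0,\frac18]$ and put
$$L=N+1,\quad \beta=\frac1{8L},\quad \mu=\frac{\lambda}{4L^2},\quad \eta=\frac{\mu\beta}{8L},\quad \delta=3L\eta,\quad \kappa=\frac{\eta}{10N}.$$
Note that $\delta\le\beta/100$. Let $f\colon M\to\mathbb R^N$ be an immersion, rescaled so that its curvature is at most $\kappa$.

**Cubes.** For $1\le \ell\le L$, the *cubes of level $\ell$* are the open unit cubes of the grid $\mathbb Z^N+\frac\ell L(1,\dots,1)$. The *depth* of a point in a cube $Q$ is its distance to the complement of $Q$. On $Q$, it is the minimum of $2N$ affine functions $s_1,\dots,s_{2N}$. The points of depth at least $\beta$ form the *box* of $Q$. Those of depth greater than $3\beta$ form its *core*.

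A real number is at distance less than $\frac1{2L}=4\beta$ from $\mathbb Z+\frac \ell L$ for at most one $\ell$. Since there are $N$ coordinates and $N+1$ levels, *every point of $\mathbb R^N$ has depth at least $4\beta$ in some cube*.

**Patches.** A *patch* is a pair $(Q,\Sigma)$, where $Q$ is a cube and $\Sigma$ is a sheet over $Q$. The sheets of a given level are disjoint. For each patch we choose an affine $k$-plane $T$, a point $p\in T$ and an orthonormal basis $(n_i)$ of the normal space of $T$. We write $y_i(z)=\langle z-p,n_i\rangle$ and $y=(y_1,\dots,y_{N-k})$. The plane must be *admissible*, in the following sense:

- (A1) $|y\circ f|\le\eta$ on $\Sigma$;
- (A2) $\|d(y\circ f)\|\le\eta$ on $\Sigma$;
- (A3) every point of $T$ in the box of $Q$ lies within $\eta$ of $f(\Sigma)$.

The tangent plane at any point of $\Sigma$ is admissible, and so are its approximations.

**Lemma 3.1.** *Let $x_0\in M$ be within $2\sqrt N$ of every point of $\Sigma$, with $f(x_0)$ in the ball circumscribed to $Q$. Suppose that $|p-f(x_0)|\le\kappa$, and that the orthogonal projectors onto the direction of $T$ and onto the tangent space at $x_0$ differ by at most $6\sqrt N\kappa$ in operator norm. Then $T$ is admissible.*

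*Proof.* By Subsect. 2.1, on $\Sigma$ we have $|y\circ f|\le\kappa+2N\kappa+6N\kappa$ and $\|d(y\circ f)\|\le 8\sqrt N\kappa$. Both are at most $\eta$.

Let $z\in T$ lie in the box. The vector $z-f(x_0)$ has a tangential part $df_{x_0}(w)$ with $|w|\le\sqrt N$, and a normal part of length at most $\kappa+6N\kappa$. By (1), the point $x=\exp_{x_0}w$ satisfies $|f(x)-z|\le\eta<\beta$. Hence $f(x)\in Q$. Since $x$ is within $3\sqrt N$ of $\Sigma$, it belongs to $\Sigma$. ∎

**Flattening maps.** Let $t(z)=\mu\max(0,\mathrm{depth}(z)-\beta)$, and let $S_t(a)=\mathrm{sign}(a)\max(0,|a|-t)$. The map $\Phi=\Phi_{Q,\Sigma}\colon\mathbb R^N\to\mathbb R^N$ is defined by two conditions: it preserves the orthogonal projection onto $T$, and
$$y_i(\Phi(z))=S_{t(z)}(y_i(z))\quad\text{for all } i.$$
It is the identity outside the box. We have $|y(\Phi(z))|\le|y(z)|$ and
$$|y(\Phi(z))-y(\Phi(z'))|\le|y(z)-y(z')|+\sqrt N\mu\,|z-z'|. \tag{4}$$
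In particular, $\Phi$ is $(1+\sqrt N\mu)$-Lipschitz. Inside the box, $\Phi$ is affine on each face of the arrangement of the *break hyperplanes*
$$s_a=s_b,\qquad y_i=\pm\mu(s_a-\beta).$$
There are at most $6N^2$ of them.

**Definition 3.1.** Let $\xi_1,\dots,\xi_L\in\mathbb R^N$ have norm at most $\eta$. The *flattening* of $f$ is the sequence of maps $f_0=f,f_1,\dots,f_L$ given by
$$f_\ell(x)=\Phi_{Q,\Sigma}(f_{\ell-1}(x))+\xi_\ell$$
if $x\in\Sigma$ for a patch $(Q,\Sigma)$ of level $\ell$, and by $f_\ell(x)=f_{\ell-1}(x)+\xi_\ell$ otherwise.

### 3.2 Stability

**Proposition 3.2.** *For every $\ell$, the map $f_\ell-f$ is bounded by $\delta$ and is $\lambda$-Lipschitz for $d_M$.*

*Proof.* We prove by induction the bounds $3\ell\eta$ and $\ell\lambda/L$. The Lipschitz bound can be checked locally, because $d_M$ is a length metric.

Let $g=f_{\ell-1}-f$ and $g'=f_\ell-\xi_\ell-f$. Suppose first that $x$ lies in no sheet of level $\ell$. Then $f(x)$ is on the boundary of a cube of this level. Since $|g|<\beta$, the map $f_{\ell-1}$ avoids the boxes of level $\ell$ near $x$, and $g'=g$ there.

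Now work on the sheet $\Sigma$ of a patch of level $\ell$. The components of $g$ and $g'$ parallel to $T$ are equal. The normal component of $g'$ is
$$g'^\perp=y(\Phi(f+g))-y(f).$$
By (A1), $|g'^\perp|\le|g^\perp|+2\eta$. Hence $|g'|\le|g|+2\eta$, and adding $\xi_\ell$ gives the first bound.

Next, denote by $\Delta$ the increment between two nearby points at distance $s$. By (4) and (A2),
$$|\Delta g'^\perp|\le|\Delta g^\perp|+2\eta s+\sqrt N\mu\,|\Delta(f+g)|\le|\Delta g^\perp|+(2\eta+2\sqrt N\mu)s.$$
The last coefficient is at most $\lambda/L$. The parallel components being equal, we obtain $|\Delta g'|\le|\Delta g|+\lambda s/L$. ∎

Together with (2), this gives
$$|f_\ell(x)-f_\ell(x')|\ge\tfrac38\,d_M(x,x')\qquad\text{when }d_M(x,x')\le1/\kappa. \tag{5}$$
Thus every $f_\ell$ is injective on small sets.

A patch $(Q,\Sigma)$ of level $\ell$ is *active* if the plane $T+\xi_\ell$ meets the core of $Q$. Put
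$$U=\{x\in\Sigma:\mathrm{depth}(f_\ell(x))>2\beta\},\qquad V=\{z\in T+\xi_\ell:\mathrm{depth}(z)>2\beta\}.$$

**Lemma 3.3.** *We have $f_\ell(U)\subseteq V$. If the patch is active, then $f_\ell\colon U\to V$ is a homeomorphism.*

*Proof.* For $x\in U$, the point $z=f_{\ell-1}(x)$ has depth at least $2\beta-2\delta\ge\frac32\beta$. Hence
$$t(z)\ge\mu\beta/2=4L\eta\ge\eta+\delta\ge|y(z)|.$$
It follows that $\Phi(z)\in T$, which is the first claim.

By (5) and invariance of domain, $f_\ell\colon U\to V$ is an open embedding. Its image is also closed in $V$. Indeed, suppose that $f_\ell(x_n)\to z\in V$, with $x_n\in U$. After extraction, $x_n\to x$ with $f_\ell(x)=z$. Then $f(x)\in Q$, so $x\in\Sigma$ and $x\in U$.

If the patch is active, (A3) provides $x\in\Sigma$ with $f_\ell(x)$ within $2\eta+\delta<\beta$ of the core. So $U$ is non-empty. Since $V$ is convex, $f_\ell(U)=V$. ∎

### 3.3 Cells

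Let $\mathcal F$ be the tiling of $\mathbb R^N$ by the faces of the hyperplanes $z_a\in\beta\mathbb Z$ and $z_a-z_b\in\beta\mathbb Z$. It is the Freudenthal triangulation of mesh $\beta$. Boxes and cores are unions of its open simplices.

For $x\in M$ and $1\le j\le L$, we define a tile $A_j(x)$ containing $f_j(x)$. Start with the open simplex of $\mathcal F$ that contains $f_j(x)$. If $j<L$ and this simplex lies in the box of a cube $Q$ of level $j+1$, then $x$ lies in a sheet $\Sigma$ over $Q$. In this case, cut the simplex by the break hyperplanes of $(Q,\Sigma)$ and keep the face that contains $f_j(x)$.

A small set $W$ meets at most one sheet over each cube. Hence there are tilings $\mathcal T_j$ and continuous maps $\Psi_j\colon\mathbb R^N\to\mathbb R^N$ with the following properties:

- $f_j=\Psi_j\circ f_{j-1}+\xi_j$ on $W$;
- for $x\in W$, $A_j(x)$ is the tile of $\mathcal T_j$ containing $f_j(x)$;
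- $\Psi_{j+1}$ is affine on each tile of $\mathcal T_j$.

**Definition 3.2.** Suppose that $f_\ell(x)$ lies in the core of a cube $Q$ of level $\ell$, and let $\Sigma$ be the sheet over $Q$ that contains $x$. The tuple $(Q,\Sigma,A_\ell(x),\dots,A_L(x))$ is called a *word* of $x$, of level $\ell$. The word of highest level is the *name* of $x$. A *cell* is the set of all the points with a given name.

Every point $x$ has a name, because $f(x)$ has depth at least $4\beta$ in some cube. By Lemma 3.3, the patch of a word is active. There are finitely many cells, and they partition $M$.

**Proposition 3.4.** *Let $\sigma$ be the cell with name $(Q,\Sigma,A_\ell,\dots,A_L)$. Then*
$$\overline\sigma=\{x\in\Sigma: f_j(x)\in\overline{A_j}\text{ for }\ell\le j\le L\}. \tag{6}$$
*The map $f_L$ sends $\overline\sigma$ homeomorphically onto a convex polytope, and $\sigma$ onto its relative interior. Moreover, $\overline\sigma$ is a union of cells of level at most $\ell$.*

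*Proof.* The tile $A_j(x)$ determines whether $f_j(x)$ lies in a core. Therefore $\sigma$ is the set of the $x\in\Sigma$ such that $f_j(x)\in A_j$ for all $j\ge\ell$.

Identify $U$ with $V$ by Lemma 3.3. The set $V$ contains the compact set $\overline{A_\ell}\cap(T+\xi_\ell)$. Apply Lemma 2.1 to the tiles $A_\ell\cap(T+\xi_\ell),A_{\ell+1},\dots,A_L$. We obtain (6), and we see that $\sigma$ is a bounded tile on whose closure $f_L$ is affine. By (5), $f_L$ is injective there.

Let $x\in\overline\sigma$, and let $\sigma'$ be its cell. Having a word of a given level is an open condition, so $\sigma'$ has level at most $\ell$. Consequently, $A_j(\cdot)$ is constant on $\sigma'$ for each $j\ge\ell$. Consider the tilings $\mathcal T_j$ of the small set $\Sigma\cup\sigma'$. The tile $A_j(x)$ meets $\overline{A_j}$, hence is contained in it. Taking $j=\ell$ gives $f(\sigma')\subset Q$, so that $\sigma'\subset\Sigma$. Now (6) shows that $\sigma'\subseteq\overline\sigma$. ∎

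Write $\sigma'<\sigma$ when $\sigma'\subseteq\overline\sigma\setminus\sigma$. Let $K$ be the simplicial complex whose vertices are the cells, and whose simplices are the chains $\sigma_0<\dots<\sigma_i$.

**Corollary 3.5.** *There is a homeomorphism $h\colon M\to|K|$ such that $f_L\circ h^{-1}$ is affine on each simplex. The complex $K$ is a combinatorial manifold.*

*Proof.* Choose a point $b_\sigma\in f_L(\sigma)$ for each cell. By induction on the dimension, triangulate the polytope $f_L(\overline\sigma)$ as the cone with apex $b_\sigma$ over its boundary. Pulling these triangulations back to the closed cells gives $h$.

For an active patch, $f_L\circ f_\ell^{-1}$ is a piecewise affine embedding of $V$. Hence the maps $f_\ell\circ h^{-1}\colon h(U)\to V$ are piecewise affine charts, and they cover $|K|$. ∎

### 3.4 Number of simplices

From now on, the vectors $\xi_j$ are independent and uniform in the ball of radius $\eta$. Refining a decomposition $L$ times could multiply its size by $N^{O(k)}$ at each step. The next lemma shows that, on average, this factor is paid only once.

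Let $B$ be a relatively open convex subset of a $k$-plane, of diameter at most $1$. Let $\mathcal A_0,\dots,\mathcal A_r$ be arrangements of at most $H$ hyperplanes in $\mathbb R^N$, with $r<L$. Let $\Psi_1,\dots,\Psi_r$ be $2^{1/L}$-Lipschitz maps of $\mathbb R^N$, with $\Psi_j$ affine on each face of $\mathcal A_{j-1}$. For $u\in B$, put
$$u_0=u,\qquad u_j=\Psi_j(u_{j-1})+\xi_j.$$
Partition $B$ into *pieces* according to the faces of $\mathcal A_0,\dots,\mathcal A_r$ that contain $u_0,\dots,u_r$. By Lemma 2.1, the closure in $B$ of a piece is a union of pieces. A *flag* is a sequence of pieces $E_0,\dots,E_k$ with $\dim E_i=i$ and $E_i\subset\overline{E_{i+1}}$.

**Lemma 3.6.** *The expected number of flags is at most $(6NL^2H^3/\eta)^k$. The same bound holds for the expected number of pieces whose closure is contained in $B$.*

*Proof.* Call *flat* of an arrangement a non-empty intersection of some of its hyperplanes, possibly none. Fix a flat $Z_0$ of the arrangement induced by $\mathcal A_0$ on the plane of $B$. Let $c_0$ be its codimension in this plane, and $e=k-c_0$ its dimension. For $j\ge1$, fix a flat $Z_j$ of $\mathcal A_j$, of codimension $c_j$ in $\mathbb R^N$. Let $X$ be the number of points $u\in B$ such that $u_j\in Z_j$ for all $j\geq 0$. We first estimate $X$.

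Write $\xi_j=\xi_j'+\xi_j''$, with $\xi_j'$ normal and $\xi_j''$ parallel to $Z_j$, and fix all the $\xi''_j$. Let $\pi_j$ be the orthogonal projection onto $Z_j$. For $u\in B\cap Z_0$, define $\tilde u_0=u$ and
$$\tilde u_j=\pi_j(\Psi_j(\tilde u_{j-1}))+\xi_j'',\qquad \Theta_j(u)=(\pi_j-\mathrm{id})(\Psi_j(\tilde u_{j-1})).$$
These maps do not depend on the $\xi'_j$. By induction on $j$, the point $u$ is counted by $X$ if and only if $\Theta_j(u)=\xi_j'$ for all $j\geq1$, and in this case $u_j=\tilde u_j$. Thus $X$ is the cardinality of the fiber over $\xi'=(\xi'_j)$ of the map
$$\Theta=(\Theta_1,\dots,\Theta_r)\colon B\cap Z_0\to\mathbb R^{c_1+\dots+c_r}.$$
The maps $\pi_j$ and $\pi_j-\mathrm{id}$ are $1$-Lipschitz, so each $\Theta_j$ is $2$-Lipschitz.

If $c_0+\dots+c_r>k$, the image of $\Theta$ has measure zero, and $X=0$ almost surely. If $c_0+\dots+c_r=k$, the Jacobian of $\Theta$ is at most $2^e$ by Hadamard's inequality. The area formula gives
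$$\int X\,d\xi'\le2^e\,\mathrm{vol}_e(B\cap Z_0)\le2^e.$$
The density of $\xi_j$ is at most $1/(v_N\eta^N)$, and $\xi''_j$ ranges over a ball of volume $v_{N-c_j}\eta^{N-c_j}$. Therefore
$$\mathbb E X\le2^e\prod_{j\ge1}\frac{v_{N-c_j}}{v_N\,\eta^{c_j}}\le(2N/\eta)^k.$$

Now consider a piece, and let the $Z_j$ be the flats spanned by its faces. The piece is obtained by imposing $\sum c_j$ affine equations and some strict inequalities, so its dimension is at least $k-\sum c_j$. Almost surely, every piece of dimension $0$ thus has $\sum c_j=k$. A family of flats with $\sum c_j=k$ is specified by $k$ of the at most $LH$ hyperplanes. Hence the expected number of pieces of dimension $0$ is at most $(2NLH/\eta)^k$.

Such a piece lies in the closure of at most $\prod_j(2H+1)^{c_j}\le(3H)^k$ pieces. Besides, the pieces in the closure of a piece $E$ are, within $B$, the open faces of a polyhedron defined by at most $LH$ inequalities. So at most $LH$ of them have dimension $\dim E-1$. We count the flags by choosing $E_0$, then $E_k$, then $E_{k-1},\dots,E_1$, which gives the first bound. The second follows because a piece whose closure is contained in $B$ has a vertex in $B$. ∎

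**Theorem 3.7.** *Let $M$ be a $k$-manifold immersed in $\mathbb R^N$ with curvature at most $1/\tau$. Rescale it by $1/(\kappa\tau)$ and apply the construction above. The expected number of simplices of $K$, and the expected number of words, are at most*
$$\big(CN^{24}\lambda^{-2}\big)^k\,\frac{\mathrm{vol}(M)}{\tau^k},$$
*where the volume is taken before rescaling. If $M$ is embedded with reach at least $\tau$, then $f_L(M)$ is a geometric realization of $K$ in $\mathbb R^N$, ambient isotopic to $M$.*

*Proof.* We work after rescaling, so that the volume is $\mathrm{vol}(M)/(\kappa\tau)^k$.

*Active patches.* For an active patch, $V$ contains a $k$-ball of radius $\beta$. Since $f_\ell$ is $2$-Lipschitz, $U$ has volume at least $(\beta/\sqrt k)^k$. The sets $U$ of a given level are disjoint. Hence each level has at most $(\sqrt k/(\beta\kappa\tau))^k\,\mathrm{vol}(M)$ active patches.

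*Local decompositions.* Fix a level $\ell$ and condition on $\xi_\ell$. This determines the active patches of level $\ell$. Let $(Q,\Sigma)$ be one of them. At most $8LN^2$ hyperplanes of $\mathcal F$ meet $Q$. So at most $(16LN^2+1)^k$ open simplices $G$ of $\mathcal F$ lie in the core and meet $T+\xi_\ell$. For each such $G$, let $B\subset V$ be the set of points of $T+\xi_\ell$ at distance less than $\beta/4$ from $G$. We identify $B$ with a subset of $\Sigma$.

All the sets $f_j(B)$ lie within $\beta/4+2\delta<\beta/2$ of $G$. Hence they lie in an open axis-parallel cube $R$ of side $2\beta$, which depends only on $G$. This cube meets at most one box of each level. For $j>\ell$, let $\Psi_j$ be the flattening map of the box of level $j$ that meets $R$, for the sheet that meets $\Sigma$. If there is no such box or sheet, let $\Psi_j$ be the identity. Then $f_j=\Psi_j\circ f_{j-1}+\xi_j$ on $B$.

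For $j\ge\ell$, let $\mathcal A_j$ consist of the hyperplanes of $\mathcal F$ that meet $R$, together with the walls of the box and the break hyperplanes of $\Psi_{j+1}$, if any. It has at most $H=9N^2$ hyperplanes. These data do not depend on $\xi_{\ell+1},\dots,\xi_L$, and $1+\sqrt N\mu\le2^{1/L}$. So Lemma 3.6 applies, with the indices shifted by $\ell$. The tiles $A_j(\cdot)$, for $j\geq\ell$, are constant on each piece.

*From simplices to flags.* Let $\sigma_0<\dots<\sigma_k$ be a $k$-simplex of $K$, so that $\dim\sigma_i=i$. Write $\sigma_0=\{x\}$. The name of $x$ specifies a level $\ell$, a patch and a simplex $G$, hence a set $B$ that contains $x$. By Proposition 3.4, each $\sigma_i$ has level at least $\ell$. Therefore $\sigma_i\cap B$ is a union of pieces.

We build a flag with $E_i\subseteq\sigma_i$, starting from $E_0=\{x\}$. The set $\sigma_{i+1}\cap B$ is open in $\sigma_{i+1}$, so the union of its pieces of dimension $i+1$ is dense in it. Since $E_i$ lies in the closure of $\sigma_{i+1}\cap B$, it meets the closure of one of these pieces, and is then contained in that closure. We take this piece as $E_{i+1}$. The flag determines the simplex.

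Consequently, the number of $k$-simplices is at most the total number of flags in all the sets $B$. Similarly, each word is carried by a piece whose closure lies in one of the sets $B$. Both expectations are thus at most
$$L\Big(\frac{\sqrt k}{\beta\kappa}\cdot(16LN^2+1)\cdot\frac{6NL^2H^3}{\eta}\Big)^k\frac{\mathrm{vol}(M)}{\tau^k}.$$
We have $1/\eta\le CN^4/\lambda$ and $1/\kappa\le CN^5/\lambda$, and a $k$-simplex has fewer than $2^{k+1}$ faces. The bound follows.

*The embedded case.* By (3) and Proposition 3.2, the map $g=f_L-f$ is $2\lambda$-Lipschitz for the Euclidean distance on $M$. For distant points, this uses $|g|\le\delta$. By Kirszbraun's theorem, $g$ extends to $\mathbb R^N$ with the same constant. As $2\lambda<1$, the maps $\mathrm{id}+sg$, for $s\in[0,1]$, are homeomorphisms of $\mathbb R^N$. ∎

## 4 Bounds independent of the ambient dimension

In this section, $k\ge2$.

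### 4.1 Riemannian manifolds

We first immerse the manifold in a space of dimension polynomial in $k$. The proof uses a cover of small multiplicity, built as in Erdős and Rogers (1962) and Füredi and Kang (2008), and distance coordinates, in the manner of Jost and Karcher (1982).

**Lemma 4.1.** *Let $M$ be a Riemannian $k$-manifold with sectional curvatures in $[-1,1]$ and injectivity radius at least $1$. There is a smooth map $f\colon M\to\mathbb R^N$ such that $|df(w)|\ge|w|/2$ for every tangent vector $w$, and such that $N$, $\|df\|$ and $\|\nabla df\|$ are at most $k^C$.*

*Proof.* Let $r=1/(20k)$. By the Bishop and Günther inequalities, a ball of radius $s\le5r$ has volume between $\frac12v_ks^k$ and $2v_ks^k$.

*A cover.* Let $Z$ be a maximal $(r/k)$-separated subset of $M$. Let $P$ be a Poisson process of intensity $\nu/(v_kr^k)$, where $\nu=Ck^2$ is an integer. Call $z\in Z$ *bad* if $B(z,r-r/k)$ contains no point of $P$, or if $B(z,r+2r/k)$ contains more than $q=45\nu$ of them.

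The expected numbers of points in these two balls are at least $\nu/8$ and at most $15\nu$, respectively. So $z$ is bad with probability at most $2e^{-\nu/8}$. This event is independent of the family of the events at distance more than $4r$, and at most $4(10k)^k$ points of $Z$ are closer. By the Lovász local lemma, for $C$ large enough, some finite set $P$ has no bad point. Every $x\in M$ is then within $r$ of $P$, and at distance less than $r+r/k$ from at most $q$ points of $P$.

*Charts.* For $p\in P$, take an orthonormal basis $(e_i)$ of $T_pM$. Let $\phi_p\colon B(p,2r)\to\mathbb R^k$ have as coordinates the distances to the points $\exp_p(-e_i/2)$. Their gradients at $p$ are the $e_i$. By Hessian comparison, their Hessians have norm at most $3$ on $B(p,2r)$. Since $6r\sqrt k\le\frac12$, the singular values of $d\phi_p$ lie in $[\frac12,\frac32]$.

*Gluing.* Divide $(r,r+r/k)$ into $q+1$ open intervals $I_0,\dots,I_q$ of equal length. Let $\chi_i$ be a smooth function decreasing from $1$ to $0$, whose derivative has compact support in $I_i$, and whose first two derivatives are bounded by $k^C$. Order $P$, write $d_p$ for the distance to $p$, and put
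$$F_i=\sum_{p\in P}\Big(\chi_i(d_p)\prod_{p'<p}\big(1-\chi_i(d_{p'})\big)\Big)\phi_p,\qquad f=(F_0,\dots,F_q).$$
Thus $N=k(q+1)$. Near any point, at most $q$ of the functions $\chi_i(d_p)$ are nonzero. Moreover, the Hessian of $d_p$ has norm at most $2/r$ where $r\le d_p\le2r$. This gives the upper bounds.

Finally, let $x\in M$. Some interval $I_i$ contains none of the numbers $d_p(x)$. Near $x$, each $\chi_i(d_p)$ is then identically $0$ or $1$, and at least one of them is $1$. So $F_i$ coincides near $x$ with one of the charts $\phi_p$, which gives the lower bound. ∎

**Theorem 4.2.** *Every closed Riemannian $k$-manifold $M$ with sectional curvatures in $[-1,1]$ and injectivity radius at least $1$ is homeomorphic to a combinatorial manifold with at most $k^{Ck}\,\mathrm{vol}(M)$ simplices.*

*Proof.* The map of Lemma 4.1 is an immersion. Its second fundamental form is the normal part of $\nabla df$, so its curvature is at most $4\|\nabla df\|\le k^C$. The volume of the induced metric is at most $k^{Ck}\mathrm{vol}(M)$. Apply Corollary 3.5 and Theorem 3.7 with $\lambda=\frac18$. ∎

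### 4.2 Submanifolds

**Theorem 4.3.** *Let $M\subset\mathbb R^n$ be a closed $k$-submanifold of reach at least $\tau$. There is a $\frac12$-Lipschitz map $g\colon\mathbb R^n\to\mathbb R^n$, with $|g|\le\tau/4$ on $M$, such that $(\mathrm{id}+g)(M)$ is a geometric simplicial complex with at most $k^{Ck}\,\mathrm{vol}(M)/\tau^k$ simplices, each of diameter at most $\tau$. In particular, this complex is ambient isotopic to $M$.*

*Proof.* Rescale so that $\tau=2$. By the Gauss equation, the sectional curvatures lie in $[-\frac12,\frac14]$. By Fenchel's theorem, closed geodesics have length at least $4\pi$. Klingenberg's lemma then shows that the injectivity radius is at least $1$.

Let $f\colon M\to\mathbb R^N$ be given by Lemma 4.1, let $\Gamma=k^C$ be the bound in that lemma, and let $\iota\colon M\to\mathbb R^n$ be the inclusion. Take $\lambda=1/(16\Gamma)$. Rescale $M$, $\iota$ and $f$ by a common factor $a$. The reach becomes at least $2a$, the bounds on $df$ are unchanged, and $\|\nabla df\|$ and $\|\nabla d\iota\|$ are at most $\omega=\Gamma/a$. We choose $a\le k^C$ such that
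$$4\omega\le\kappa,\qquad 480\,\Gamma N^{3/2}\omega/\beta\le\tfrac18,\qquad a\ge6\sqrt N.$$
Theorem 3.7, applied to $f$, gives a complex $K$ of the required size. It remains to map it to $\mathbb R^n$.

For $x\in M$, let $\Lambda_x=d\iota_x\circ(df_x)^+$, where $+$ denotes the pseudo-inverse. Define
$$J_x(z)=\iota(x)+\Lambda_x(z-f(x)),\qquad z\in\mathbb R^N.$$
We have $\|\Lambda_x\|\le2$. Differentiating in a parallel frame shows that $\Lambda_x$ varies at speed at most $10\omega$. Since $\Lambda_x\circ df_x=d\iota_x$, the derivative of $J_x(z)$ with respect to $x$ has norm at most $10\omega|z-f(x)|$. Two points $x,x'$ in the same sheet over the ball $B(z,\frac12)$ are joined by a path of length at most $4\sqrt N$, along which $|z-f|\le3\sqrt N$. Therefore
$$|J_x(z)-J_{x'}(z)|\le120N\omega. \tag{7}$$

For each vertex $z$ of $\mathcal F$ and each sheet over $B(z,\frac12)$, choose a point $x'$ of the sheet and record the value $J_{x'}(z)$. Let $x\in M$. The vertices of the closed simplices of $\mathcal F$ that contain $f_L(x)$ are at distance less than $\frac12$ from $f(x)$. So $x$ selects a sheet, hence a value, at each of them. Let $I$ be the linear interpolation of these values, and put $\varphi(x)=I(f_L(x))$.

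The same function $I$ serves for all the points near $x$, so $\varphi$ is continuous. A closed cell is connected, and $f_L$ sends it into a closed simplex of $\mathcal F$. Hence $\varphi\circ h^{-1}$ is affine on each simplex of $K$.

On a simplex of $\mathcal F$, each partial derivative of an affine map is a difference of two vertex values divided by $\beta$. By (7), $I-J_x$ is thus $(240N^{3/2}\omega/\beta)$-Lipschitz near $f_L(x)$. Near $x$, write
$$\varphi-\iota=(I-J_x)\circ f_L+\Lambda_x\circ(f_L-f)+(J_x\circ f-\iota).$$
For the metric of $M\subset\mathbb R^n$, the map $f_L$ is $2\Gamma$-Lipschitz and $f_L-f$ is $\lambda\Gamma$-Lipschitz. So each of the first two terms is $\frac18$-Lipschitz. The third has zero derivative at $x$. As $x$ is arbitrary, $g=\varphi-\iota$ is $\frac14$-Lipschitz for the geodesic distance. Moreover, $|g|\le120N\omega+2\delta\le1$.

By (3), $g$ is $\frac12$-Lipschitz for the Euclidean distance, and it extends to $\mathbb R^n$ by Kirszbraun's theorem. Finally, a closed cell lies in a sheet, so its image under $\varphi$ has diameter at most $5\sqrt N\le a$. ∎

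### 4.3 Optimality

The unit sphere of dimension $k$ satisfies the hypotheses of both theorems, with $\tau=1$. Its volume is at most $(C/k)^{k/2}$. Hence the factor $k^{Ck}$ cannot be replaced by $k^{o(k)}$.

Theorem 4.3 is in fact optimal for every $M$. The map $\mathrm{id}+g$ divides $k$-volumes by at most $2^k$, and a $k$-simplex of diameter at most $\tau$ has volume at most $\tau^k/k!$. So any complex with the stated properties has at least
$$\frac{k!}{2^k}\cdot\frac{\mathrm{vol}(M)}{\tau^k}$$
simplices.

## 5 An algorithm for Grassmannians

We now take $\lambda=\frac18$ and suppose that $M\subset\mathbb R^N$ has reach at least $1/\kappa$. A patch is then determined by its cube.

### 5.1 The construction in finite precision

**Planes.** Lemma 3.1 only asks for a precision polynomial in $1/N$. We may take the vectors $n_i$ rational and exactly orthonormal, by writing an orthogonal matrix as a product of at most $N$ reflections and rounding their normal vectors. We assume that the plane of a cube is produced by a deterministic polynomial-time procedure.

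**Translations.** Fix a candidate word $(Q,A_\ell,\dots,A_L)$. Consider the pairs $(u,\xi)$, with $u\in T$, such that the trajectory starting from $u+\xi_\ell$ visits the tiles $A_\ell,\dots,A_L$. They are defined by affine equations and inequalities. By Lemma 3.3, the set of the $\xi=(\xi_1,\dots,\xi_L)$ for which the word occurs is the projection of this set, hence is convex.

By Proposition 3.4, a cell $(Q',A'_{\ell'},\dots,A'_L)$ lies in the closure of a cell $(Q,A_\ell,\dots,A_L)$ if and only if $\ell'\le\ell$ and $A'_j\subseteq\overline{A_j}$ for all $j\ge\ell$. So $K$ depends only on which words occur.

There are $2^{N^{C}}$ candidate words for each cube. A random $\xi$ lies within $\epsilon$ of the boundary of a given convex set with probability at most $N^C\epsilon$. Consequently, with probability at least $\frac9{10}$, truncating the coordinates of $\xi$ to $N^C+C\log_2 D$ binary digits changes no word. Here $D$ is any bound on the number of cubes that can be active.

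**Listing the simplices.** Starting from an active cube, we generate its words by cutting with one hyperplane at a time and discarding the empty parts by linear programming. Every non-empty part extends to a word. We keep the words whose later tiles $A_j$, for $j>\ell$, avoid the cores of level $j$. These are the names, and we list their chains. Given a list of cubes containing the active ones, this takes time polynomial in the size of the data, the number of words and the size of $K$.

For $b_\sigma$, we take the relative interior point of $f_L(\overline\sigma)$ computed from the name of $\sigma$ by a fixed polynomial-time linear programming algorithm.

### 5.2 The face map

We see $\mathcal G_d(\mathbb R^m)$ as the set of orthogonal projection matrices of rank $d$, inside the space of $m\times m$ matrices with the Frobenius norm.

**Theorem 5.1.** *Let $1\le d<m$. A string of $m^{C}$ random bits determines a simplicial complex $K$ and a homeomorphism $h\colon\mathcal G_d(\mathbb R^m)\to|K|$ with the following properties.*

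1. *With probability at least $\frac12$, the complex $K$ has at most $m^{Cd(m-d)}$ simplices, and they can be listed in time $m^{Cd(m-d)}$.*
2. *For every string and every rational $x\in\mathcal G_d(\mathbb R^m)$, the open simplex containing $h(x)$ and the barycentric coordinates of $h(x)$ can be computed in time polynomial in $m$ and in the bit size of $x$.*

*Proof.* Here $N=m^2$ and $k=d(m-d)\ge m-1$. By Tinarrage (2020, Lemma 3.1), the reach is $\sqrt2/2$, and the nearest point of a matrix $A$ is the projector $P$ onto the top $d$ eigenvectors of its symmetric part. We take $\tau=\frac12$ and rescale.

The tangent projector at $P$ is $A\mapsto PA^s(1-P)+(1-P)A^sP$, where $A^s$ is the symmetric part of $A$. For a cube that meets the Grassmannian, we apply Lemma 3.1 with $x_0$ the nearest point of its center. Before rescaling, the relevant spectral gap is at least $\frac12$. So an admissible rational plane is computed in polynomial time.

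By choosing a maximal minor, every $d$-plane is the graph, over a coordinate plane, of a matrix with entries in $[-1,1]$. The projector is a $\sqrt2$-Lipschitz function of this matrix. Hence the volume before rescaling is at most $2^m(2\sqrt2)^k$. Grids in these charts give a $\beta$-dense subset of the rescaled Grassmannian with $m^{Ck}$ points, and every active cube contains one of them. Item 1 now follows from Theorem 3.7, Markov's inequality and Subsect. 5.1.

For Item 2, we first show how to find the cell of a rational point $z=f_L(x')$ without knowing $x'$. Choose a cube in which $z$ has depth at least $4\beta$, and let $\ell$ be its level. The point $u^*=f_\ell(x')$ is within $2\delta$ of $z$, so it lies in the core, and the patch is active. On $V$, the map $F=f_L\circ f_\ell^{-1}$ is the composition of the last $L-\ell$ steps, which we can evaluate. By Proposition 3.2 and (5), $F-\mathrm{id}$ is $\frac23$-Lipschitz.

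Let $\pi$ be the orthogonal projection onto $T+\xi_\ell$. The map $u\mapsto\pi(u+z-F(u))$ is a $\frac23$-contraction that fixes $u^*$. Its iterates from $\pi(z)$ stay in $V$ and converge geometrically to $u^*$. Moreover, $u^*$ is the unique solution of a linear system of polynomial bit size, given by an affine piece of $F$. So we recover it exactly by continued fractions. Applying the remaining steps to $u^*$ yields all the words of $x'$ of level at least $\ell$, and in particular its name.

Now compute $z_0=f_L(x)$. Given $z_i$, find its cell $\sigma_i$. If $z_i=b_{\sigma_i}$, stop. Otherwise, let $z_{i+1}$ be the point where the ray from $b_{\sigma_i}$ through $z_i$ leaves the polytope $f_L(\overline{\sigma_i})$. The dimensions of the cells decrease, so there are at most $k+1$ steps. By the proof of Corollary 3.5, the $\sigma_i$ are the vertices of the required simplex, and the ratios along the rays give the barycentric coordinates.

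The bit sizes remain polynomial. Indeed, $z_i$ is the only point common to the affine span of $f_L(\sigma_i)$ and that of $z_0,b_{\sigma_0},\dots,b_{\sigma_{i-1}}$. ∎

### 5.3 Point clouds

**Corollary 5.2.** *Let $M\subset\mathbb R^N$ be a closed $k$-submanifold of reach at least $\tau$. Let $X$ be a finite set of rational points at Hausdorff distance at most $\tau/(CN^{10})$ from $M$. From $X$, $k$ and a rational $\tau$, a randomized algorithm computes a geometric simplicial complex ambient isotopic to $M$. With probability at least $\frac12$, it has at most $N^{Ck}\mathrm{vol}(M)/\tau^k$ simplices, and the running time is polynomial in this bound and in the size of the input.*

*Proof.* After rescaling by $1/(\kappa\tau)$, the Hausdorff distance is at most $\kappa$. Only the cubes whose box meets some $f_j(M)$ play a role. Each of them contains a point $p\in X$ of depth at least $\beta/2$. It is enough to compute an admissible plane for such a cube.

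Let $x_0\in M$ be within $\kappa$ of $p$. Choose successively $p_1,\dots,p_k\in X$ such that the Gram matrix of the vectors $w_i=p_i-p$ differs from the identity by at most $1/(2k)$ in each entry. This is always possible. Indeed, some unit vector $w\in T_{x_0}M$ is orthogonal to the previous $w_i$, and by (1) some point of $X-p$ lies within $3\kappa$ of $w$.

By Federer's inequality of Subsect. 2.1, each $w_i$ is within $3\kappa$ of $T_{x_0}M$. The eigenvalues of the Gram matrix are at least $\frac12$. Hence every unit vector in the span of the $w_i$ is within $3\sqrt{2k}\,\kappa\le5\sqrt N\kappa$ of $T_{x_0}M$. Lemma 3.1 applies, with room for rounding. We conclude by Theorem 3.7 and Subsect. 5.1. ∎

## 6 Conclusion

We have shown that manifolds of bounded geometry admit triangulations with $k^{O(k)}$ simplices per unit of volume, with no assumption on their normal bundle. For Grassmannians, we obtained triangulations with a polynomial-time face map in every rank, which is the ingredient missing from the algorithm of Tinarrage (2020). Together with the lower bound of Govc et al. (2020), Theorem 5.1 determines the logarithm of the minimal number of simplices of $\mathcal G_d(\mathbb R^m)$ up to a factor $O(\log m)$. We have not proved a matching lower bound for arbitrary triangulations of Grassmannians.

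Our constants are far too large for an implementation, and we have not tried to optimize them. Our simplices may also be arbitrarily thin. We do not know whether the same bounds can be reached with simplices whose aspect ratio is polynomial in the dimension.
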